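# Bifurcating valleys of Husimi zeroes: a geometrical selection rule and the quartic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Husimi zeroes inside the energy curve of a polynomial well condense on a classically defined tree, whenever this tree obeys a convexity condition. The proof gives the Husimi function along the valleys and through their bifurcations, and locates the zeroes on each branch within $O(\hbar^2)$. We verify the condition for all the quartic curves $p^2+q^4+\alpha q^2=g>0$. The valley is a segment if $108g\le(1-\alpha)^2(1+8\alpha)$, and a tree with four ends otherwise. We also prove that for every quartic potential, symmetric or not, the valley bifurcates exactly twice at high energy.

## I. Introduction

A pure state in one degree of freedom leaves a discrete set of zeroes in its Husimi function. Leboeuf and Voros [1] observed that these zeroes gather on curves when the classical motion is integrable. The formal explanation comes from the WKB theory of Voros [2] for the Bargmann function, developed further in [3]: zeroes occur where two complex waves have equal size. For a potential of degree $d$ there are $d$ such waves, and the difficulty is to decide which of them are present.

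Toscano and Ozorio de Almeida [4] avoided this difficulty by smoothing a simplified form of Berry's semiclassical Wigner function [5]. They obtained an approximate Husimi function inside the energy curve, whose minima follow a valley of shortest chords. Their approximation has no error estimate. They also found numerically that the valley of a quartic oscillator bifurcates at both ends, and neither of their formulae reproduces this. Other studies of the zeroes of bound states include [6] and the recent computations in [7].

The rigorous results known to us do not determine these valleys. Deleporte and Le Floch [8] justify the WKB form near the energy curve, for compact phase spaces, up to an exponentially small error. The zeroes, however, lie where the state is itself exponentially small. Hezari [9] and Eremenko, Gabrielov and Shapiro [10] locate the complex zeroes of the position wave function, which involves only two waves. Björk, Borcea and Bøgvad [11] describe the local structure of subharmonic functions built from several branches, and show that the branches need not determine the function. Related limits have been found for polynomial powers under the heat flow [12] and for the cubic normal matrix model [13]. In the latter, the zeroes form a *mother body* in the sense of [14], which can change from a segment to a tree.

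Here we give a classical criterion that selects the waves, with three consequences.

1. When the criterion holds, the Husimi function and its zeroes are given by formulae with proved errors, including at a bifurcation (Theorem 1).
2. It holds for every symmetric quartic well with a regular, connected energy curve, at every width of the coherent states. The threshold for bifurcation is explicit (Theorem 2).
3. It is stable under perturbation, and it holds for every quartic potential at high energy, including the asymmetric oscillator of [4] (Theorem 3).

The individual waves and the count of $n$ zeroes are those predicted formally in [2]. The idea that a dominant branch persists along a direction, and the use of the convex hull of the branches, come from Bergkvist and Rullgård [15] and from [11]. We combine them with a touching argument of the kind used for viscosity solutions [16] and a standard invariant cone estimate [17].

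Section II fixes the notation, and Section III treats a simple limit. The general theorem is in Section IV. Sections V and VI deal with symmetric and generic quartic wells. Three technical arguments are placed in the appendices.

## II. Review of the Husimi function

Let $\beta$ be the width parameter of the coherent states, as in [4]. After the rescaling $(q,p)\to(\beta q,p/\beta)$, the Schrödinger equation reads

$$\hbar^2\psi''=U\psi,\qquad U(q)=2m[V(q/\beta)-E]/\beta^2 .$$

We call $U$ a *single well* if it is a real polynomial of even degree $d\ge4$, with positive leading coefficient and exactly two real zeroes $b'<b$, both simple. Phase space points are written $w=x+iy$. The energy curve $\mathcal E$ is $y^2+U(x)=0$, and $\Omega$ is its interior.

We fix $E$ and let $\hbar$ run through the values $\hbar_n\to0$ for which $E$ is the $n$-th level, $n=0,1,\dots$. The eigenfunction $\psi$ is real and normalized. Its Husimi function is even in the momentum and equals

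$$H(w)=\frac{e^{-x^2/\hbar}}{2(\pi\hbar)^{3/2}}|G(w)|^2,\qquad G(w)=\int\psi(q)\,e^{(qw-q^2/2)/\hbar}\,dq. \tag{1}$$

We use two standard facts. The first is the Bohr–Sommerfeld rule $\mathrm{Area}(\Omega)=2\pi\hbar(n+\frac12)+O(\hbar^2)$ [18]. The second is that the mass of $H$ outside any fixed neighbourhood of $\mathcal E$ is $O(\hbar^N)$ for every $N$ [19].

With $D=\hbar\,d/dw$, the transform (1) turns $q$ into $D$ and $\hbar\,d/dq$ into $D-w$. Hence

$$[F(w,D)+\hbar]\,G=0,\qquad F(w,q)=U(q)-(q-w)^2, \tag{2}$$

where powers of $w$ stand to the left of $D$.

By a *root* at $w$ we mean a zero of $F(w,\cdot)$. It defines a point $(q,p)=(q,i(q-w))$ where the line $q+ip=w$ meets the complex energy curve. The points $w$ with a multiple root are the *foci* of $\mathcal E$. We write $J=\partial F/\partial q$.

For real $q$ we have $\mathrm{Im}\,F=2y(q-x)$. So when $y\ne0$, a real root exists only if $w\in\mathcal E$, and it equals $x$. On all of $\mathcal E$ the root $x$ is simple, because $J=U'(x)+2iy\neq0$. It continues to a holomorphic root $q_0(w)$ near $\mathcal E$. An inward displacement $dw=-\epsilon J$ changes it by

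$$dq_0=-2iy\,\epsilon . \tag{3}$$

Its action is

$$S(w)=\frac{b^2}{2}+\int_b^w q_0\,dw,\qquad v_0=\mathrm{Re}\,S . \tag{4}$$

The period of $S$ around $\mathcal E$ is $i\,\mathrm{Area}(\Omega)$, so $v_0$ is single valued. Its gradient is $(\mathrm{Re}\,q_0,-\mathrm{Im}\,q_0)$, and it agrees with $x^2/2$ to first order on $\mathcal E$.

The problem is unchanged by a common real translation of $q$ and $w$, and by the scaling $(q,w,U,\hbar)\to(q/\ell,w/\ell,U/\ell^2,\hbar/\ell^2)$.

## III. Narrow coherent states

The simplest geometry arises for large $\beta$. After scaling, $U=\epsilon^2U_1$, with $U_1$ a fixed single well and $\epsilon=\beta^{-2}$. Setting $q=w+\epsilon\eta$ gives $\eta^2=U_1(w+\epsilon\eta)$.

For $w$ near $[b',b]$ there are two bounded solutions $\eta_1,\eta_2$, and the other roots $q$ tend to infinity as $\epsilon\to0$. The function

$$(\eta_1-\eta_2)^2=4U_1(w)+O(\epsilon)$$

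is holomorphic, and real on the real axis. It has two simple real zeroes $f'<f$. They lie in $(b',b)$, since the function is positive at $b'$ and $b$, where $q_0$ is real and simple.

Thus $q_0$ continues to the upper half of $\Omega$, where $\mathrm{Im}\,q_0<0$ by (3). It is real on the axis outside $[f',f]$, so by reflection it is single valued on $\Omega\setminus[f',f]$.

Two distinct conjugate roots meet along the open segment. Since $\partial_yv_0>0$ above it, $v_0$ is locally the larger of the real parts of their actions. Finally, no third root lies between the two. We now show that properties of this kind suffice to locate the zeroes.

## IV. Geometrical approach

**Definition.** A finite tree $T\subset\Omega$ of smooth arcs is a *skeleton* if $q_0$ continues to a single valued simple root on $\Omega\setminus T$, if $v_0$ extends continuously to $\overline\Omega$, and if each $w_0\in T$ is of one of the following types.

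**(a)** Near $w_0$ we have $v_0=\max(h_1,\dots,h_k)$ with $k\ge2$, where
$$h_j=v_0(w_0)+\mathrm{Re}\int_{w_0}^wq_j\,dw$$
and the $q_j$ are simple roots. The values $q_j(w_0)$ are the vertices of a closed convex polygon, a segment if $k=2$, *which contains no other root*.

**(b)** The point $w_0$ is an end of $T$, where $q_0$ tends to a multiple root $\lambda$. There is a unit complex number $u$ such that $\mathrm{Re}(\lambda u)\neq\mathrm{Re}(\lambda'u)$ for the other roots $\lambda'$ at $w_0$. For small $s>0$ the point $w_0+su$ is off $T$, and there $q_0$ has the least $\mathrm{Re}(qu)$ among the roots tending to $\lambda$.

Call an end *simple* if exactly two roots merge there, $(q_1-q_2)^2$ has a simple zero, and the adjoining arc is of type (a). The two actions then have the form $N\mp\zeta^{3/2}$, with $N$ holomorphic and $\zeta$ a conformal coordinate in which the arc is $\zeta<0$. The maximum rule gives

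$$v_0=\mathrm{Re}(N-\zeta^{3/2}),\qquad|\arg\zeta|<\pi . \tag{5}$$

A generic direction near that of $\zeta>0$ therefore satisfies (b). In particular, the segment of Section III is a skeleton.

Let $W=J^{-1/2}e^{S/\hbar}$, evaluated on $q_0$ and continued from $b$ in the complement of $T$. A circuit around $T$ multiplies $W$ by $1+O(\hbar)$, by the Bohr–Sommerfeld rule. At a point of type (a), let $W_1,\dots,W_k$ be its continuations from the adjacent regions. Off $T$, put $k=1$ and $W_1=W$.

**Theorem 1.** *Suppose that a single well has a skeleton $T$. Then the following hold as $n\to\infty$.*

*(i) There are exactly $n$ zeroes $w_l$ of $G$ in $\Omega$. Their maximal distance from $T$ tends to zero, and $2\pi\hbar\sum_l\delta_{w_l}$ converges weakly to the measure $|q_1-q_2|\,|dw|$ on the arcs of $T$.*

*(ii) Every point of $\overline\Omega$, other than an end of $T$, has a neighbourhood in which*

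$$H(w)=\frac{e^{-x^2/\hbar}}{\tau\sqrt{\pi\hbar}}\,\Big|\sum_{j=1}^kW_j+O\big(\hbar\,e^{v_0/\hbar}\big)\Big|^2,\qquad\tau=\oint_{\mathcal E}\frac{|dw|}{|J|}. \tag{6}$$

*(iii) Near a point with $k=2$ the zeroes are simple. They correspond one to one, within $O(\hbar^2)$, to the solutions of $W_1+W_2=0$.*

The theorem retains a chord structure. The real part of the complex point $(q_j,p_j)$ is $\mathbf x_j=(\mathrm{Re}\,q_j,\,y-\mathrm{Im}\,q_j)$. The chord $\boldsymbol\xi=\mathbf x_1-\mathbf x_2$ equals $\nabla(h_1-h_2)$. So the valley is perpendicular to $\boldsymbol\xi$, and the spacing of its zeroes is asymptotically $2\pi\hbar/|\boldsymbol\xi|$. At a bifurcation three such chords form a triangle.

To prove the theorem, put $\mathbf G=(G,DG,\dots,D^{d-1}G)$. Equation (2) becomes

$$\hbar\,\mathbf G'=(\mathsf A(w)+\hbar\mathsf B)\,\mathbf G, \tag{7}$$

where $\mathsf A$ is the companion matrix of $F$ and $\mathsf B$ is constant. The eigenvalues of $\mathsf A$ are the roots, with eigenvectors $(1,q,\dots,q^{d-1})$.

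The functions $v_\hbar=\hbar\log|\mathbf G|$ are subharmonic. By (7) they are locally Lipschitz, uniformly in $\hbar$. The Schwarz inequality in (1), with Cauchy estimates on discs of radius $\hbar$, gives $v_\hbar\le x^2/2+o(1)$ locally. Also, $H$ has mass close to one near $\mathcal E$. Hence every sequence has a subsequence on which $v_\hbar\to v$ locally uniformly, where $v$ is subharmonic and

$$v\le x^2/2,\quad\text{with equality at some point of }\mathcal E. \tag{8}$$

We work along such a subsequence.

**Lemma 1.** *Fix $w_0$, a unit complex number $u$, and a real $c$ different from $\mathrm{Re}(\lambda u)$ for all roots $\lambda$ at $w_0$. Near $w_0$, let $\Pi(w)$ be the spectral projector of $\mathsf A(w)$ on the roots with $\mathrm{Re}(qu)>c$, and let $\mu(w)$ be the least $\mathrm{Re}(qu)$ among them. There are $C,\delta>0$, independent of the subsequence, with the following property. If $w_\hbar\to w_1$, $|w_1-w_0|\le\delta$, and $|\Pi\mathbf G|\ge C\hbar|\mathbf G|$ at $w_\hbar$ for infinitely many $\hbar$, then*

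$$v(w_1+su)\ge v(w_1)+\int_0^s\mu(w_1+s'u)\,ds',\qquad0\le s\le\delta. \tag{9}$$

The proof is in Appendix A. For a root $\lambda$ at $w_0$, let $\Pi_\lambda(w)$ project on the roots that tend to $\lambda$.

**Corollary.** *Let $K$ be compact and convex, and suppose that*

$$v(w_0+\zeta)\le v(w_0)+\max_{\kappa\in K}\mathrm{Re}(\kappa\zeta)+o(|\zeta|). \tag{10}$$

*Then $|\Pi_\lambda\mathbf G|=O(\hbar)|\mathbf G|$, uniformly near $w_0$, for every root $\lambda\notin K$.*

*Proof.* Choose $u$ and $c$ with $\max_K\mathrm{Re}(\kappa u)<c<\mathrm{Re}(\lambda u)$. Fix a small $s$ for which $v(w_0+su)<v(w_0)+cs$. This inequality persists for base points in a small closed disc, where it rules out (9). So $|\Pi\mathbf G|<C\hbar|\mathbf G|$ on that disc for small $\hbar$, and $\Pi_\lambda=\Pi_\lambda\Pi$. ∎

*Proof of Theorem 1.* Let $M=\max_{\overline\Omega}(v-v_0)$. By (8), $M\ge0$ and $v-v_0\le0$ on $\mathcal E$. We claim that $M$ is attained in $\Omega\setminus T$.

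Suppose it is attained at $w_0\in T$. Let $K$ be the polygon in (a), or the point $\lambda$ in (b). Since $v\le v_0+M$, with equality at $w_0$, condition (10) holds. The roots outside $K$ are therefore negligible. Along a further subsequence, some root $\lambda\in K$ has $|\Pi_\lambda\mathbf G|/|\mathbf G|$ bounded below at $w_0$.

In case (a) this root must be a vertex $q_j(w_0)$. Choose a generic $u$ for which it maximizes $\mathrm{Re}(qu)$ on $K$. For small $s>0$ the point $w_0+su$ is then off $T$, and $q_0=q_j$ there. In case (b) take the direction $u$ of the definition.

In both cases apply Lemma 1 with $c$ just below $\mathrm{Re}(\lambda u)$. Along the segment $\mu=\mathrm{Re}(q_0u)$, so (9) gives $v-v_0\ge M$ at points of $\Omega\setminus T$. This proves the claim if $M>0$. If $M=0$, use the same argument at the contact point (8), with $K=\{\mathrm{Re}\,w_0\}$ and a generic inward direction.

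Now $v-v_0$ is subharmonic on the connected set $\Omega\setminus T$ and attains its maximum there. It is therefore constant, and (8) makes the constant zero. All subsequences have the same limit, so

$$\hbar\log|\mathbf G|\to v_0\quad\text{uniformly on }\overline\Omega . \tag{11}$$

The Corollary now applies at every point of $\overline\Omega$ and leaves only the waves in (6). On $\mathcal E$ it applies in a two-sided neighbourhood, by (8). Its constants are independent of the subsequence, because all limits share (8), (11) and a Lipschitz bound. Appendix B computes the amplitudes and deduces (i)–(iii). ∎

## V. The symmetric quartic oscillator

For $V=\frac12m\omega_0^2q^2+\frac12\lambda q^4$, scaling gives

$$U=q^4+\alpha q^2-g,\qquad\alpha=m^2\omega_0^2/\beta^4,\qquad g=2m^2\lambda E/\beta^8 .$$

We allow every $g>0$ and every real $\alpha$, which includes the double well above its barrier. With $a=1-\alpha$,

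$$F=q^4-aq^2+2wq-g-w^2 .$$

At $w=0$ the roots are $\pm r_0$ and $\pm is_0$, where $2r_0^2=\sqrt{a^2+4g}+a$ and $2s_0^2=\sqrt{a^2+4g}-a$. Define

$$g_c=\frac{(1-\alpha)^2(1+8\alpha)}{108},$$

$$\chi_0=\int_b^{r_0}\sqrt{U(q)}\,dq+\int_0^{s_0}\sqrt{-U(is)}\,ds-\tfrac12\sqrt{a^2+4g}.$$

**Theorem 2.** *Every such well has a skeleton, so Theorem 1 applies.*

*(i) If $g\le g_c$, the skeleton is a segment between two foci. It lies on the position axis if $\alpha<1$, and on the momentum axis if $\alpha>1$.*

*(ii) If $g>g_c$, it consists of a trunk $[-w_*,w_*]$ and four arcs, one in each quadrant, which join the ends of the trunk to four foci. The trunk lies on the position axis if $\chi_0<0$, and on the momentum axis if $\chi_0>0$. It reduces to the origin if $\chi_0=0$.*

Thus bifurcation is decided by classical parameters. For coherent states matched to the harmonic term, as in the example of [4], we have $\alpha=1$, and the symmetric valley bifurcates at every energy.

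We can also compare spacings. For $\alpha=0$ and $g\le1/108$, the spacing at the origin is $\pi\hbar/s_0$, where $s_0^4+s_0^2=g$. The real chord in the leading formula of [4] gives $\pi\hbar/\sqrt g$. The ratio does not tend to one as $\hbar\to0$.

### A. Roots and foci

Let $\mathcal Q$ be the part of $\Omega$ in the open first quadrant, and let $\mathcal S=\{\mathrm{Re}\,q>0,\ \mathrm{Im}\,q<0\}$. We construct $q_0$ in $\mathcal Q$, and extend it by $q_0(\bar w)=\overline{q_0(w)}$ and $q_0(-w)=-q_0(w)$.

For $w\in\mathcal Q$ no root lies on $\partial\mathcal S$. Real roots were excluded in Section II, and $\mathrm{Im}\,F(w,-is)=-2x(s+y)\ne0$ for $s\ge0$. At $w=0$, the derivative $dq/dw=-1/(2q^2-a)$ is negative for the real roots and positive for the imaginary ones. Therefore *exactly two roots lie in $\mathcal S$* throughout $\mathcal Q$, those issuing from $r_0$ and $-is_0$. We call them the *pair*. By (3), $q_0$ is one of them.

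For a multiple root put $\theta=q^2$. The equations $F=J=0$ give

$$w=q(a-2\theta),\qquad g+w^2=\theta(a-3\theta),$$

$$g=\Phi(\theta):=\theta\,[a-3\theta-(a-2\theta)^2]. \tag{12}$$

Here $\Phi'=-(6\theta-a)(2\theta+\alpha)$, with critical values $\Phi(a/6)=g_c$ and $\Phi(-\alpha/2)=-\alpha^2/4$.

On the axes write $w=\varepsilon t$ and $q=\bar\varepsilon s$, with $\varepsilon=1$ or $i$. Then

$$F=s^4-\varepsilon^2as^2+2ts-(g+w^2). \tag{13}$$

In $\overline\Omega$ we have $g+w^2\ge0$ on both axes. So the real quartic (13) has a real root, and any multiple root $s$ is real. By (12), $\theta$ then lies between $0$ and $a/3$. On this interval $\Phi\le\max(0,g_c)$, because $\Phi(0)=0$ and $\Phi(a/3)=-a^3/27$.

Hence a focus can lie on an axis within $\overline\Omega$ only if $g\le g_c$. That axis is the real one if $a>0$, and the imaginary one if $a<0$.

### B. Below the threshold

Let $0<g\le g_c$. Then $\alpha>-1/8$, $a\ne0$ and $-\alpha/2<a/6$. All three solutions of (12) are real, so all foci lie on the axes and $q_0$ continues throughout $\mathcal Q$. The two larger solutions enclose $a/6$ and have the sign of $a$. They are the only ones with $\alpha+2\theta>0$.

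Choose $\varepsilon$ so that $\varepsilon^2a=|a|$, and put $r=\sqrt{|a|/6}$. On the positive half of this axis, the positive roots of (13) solve $t=t(s)$, where

$$t(s)=s-\sqrt{U(s)}\quad(\varepsilon=1),\qquad t(s)=\sqrt{-U(is)}-s\quad(\varepsilon=i).$$

This function starts at the point of $\mathcal E$ on the axis, decreases at first, and ends at negative values. At a multiple root $q-w=q(\alpha+2\theta)$. So the critical points of $t(s)$ are exactly the values $s_1\le r\le s_2$ given by the two larger solutions of (12). The first critical value is

$$t_f=s_1(|a|-2s_1^2)\in(0,4r^3].$$

For $t>t_f$, the root $q_0$ lies on the first decreasing branch. Near its end $t-t_f$ is a positive multiple of $(s_1-s)^j$ to leading order, with $j=2$, or $j=3$ if $g=g_c$. A half turn around $t_f$ therefore makes $s$ non-real.

For $0\le t<t_f$, the quartic (13) has one positive root $s_3$, one negative root by Descartes' rule, and two conjugate roots. One of the latter is $q_0$, and it has $\mathrm{Re}\,s\ge0$ because $q_0\in\overline{\mathcal S}$.

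At $w=0$ this root lies on the other axis. It stays there as $w$ moves along that axis, which carries no focus in $\overline\Omega$. The reflections thus extend $q_0$ holomorphically off $T=\varepsilon[-t_f,t_f]$. The normal derivative of $v_0$ from the open segment into $\mathcal Q$ is positive, so $v_0=\max(h_1,h_2)$ there.

We check the convexity condition. The negative root is not between the conjugate roots. If $s_3$ were between them, then

$$F=(s-s_3)[(s-s_3)^2+\nu^2](s+3s_3),\qquad\nu\ne0 .$$

Comparing coefficients gives $6s_3^2=|a|+\nu^2$ and $t=4s_3^3+s_3\nu^2>4r^3\ge t_f$, a contradiction.

At the end $\varepsilon t_f$ take $u=\varepsilon$, so that $\mathrm{Re}(qu)=\mathrm{Re}\,s$. All roots $s$ are real at this point. For both $j=2$ and $j=3$, the real root $s<s_1$ has the least real part among those that merge. This is condition (b), and part (i) is proved.

### C. Above the threshold

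Let $g>g_c$. All roots are now simple on the two straight sides of $\mathcal Q$. Label the pair there by $q_+(0)=r_0$ and $q_-(0)=-is_0$. Its behaviour on $\partial\mathcal Q$ is as follows.

- On the real side, $q_+$ is positive and $\mathrm{Im}\,q_-<0$. The other roots are $\bar q_-$ and a negative one. At $w=b$ we have $q_+=q_0$.
- On the arc of $\mathcal E$, one member is $q_0=x$ and the other has negative imaginary part.
- On the imaginary side, $q_-$ is imaginary and $\mathrm{Re}\,q_+>0$. The other roots are $-\bar q_+$ and one in the upper half plane. At $w=i\sqrt g$ we have $q_-=q_0=0$.

Let $\Delta$ be the squared difference of the pair. It is holomorphic near $\overline{\mathcal Q}$.

Continue $q_+-q_-$ from the origin once around $\partial\mathcal Q$. It starts in the first quadrant and keeps a positive imaginary part along the real side and the arc. It returns along the imaginary side as $q_--q_+$, with negative real part. Its argument has increased by $\pi$. So $\Delta$ has exactly one zero $f=x_f+iy_f$ in $\mathcal Q$, and this zero is simple.

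**Lemma 2.** *If $w\in\overline{\mathcal Q}\setminus\mathcal E$ and $\Delta(w)$ is real, then $\mathrm{Re}\,\Delta'(w)<0$.*

The proof is in Appendix C. Since $\partial_y\mathrm{Im}\,\Delta=\mathrm{Re}\,\Delta'$, each vertical segment contains at most one such point, and $\mathrm{Im}\,\Delta>0$ below it.

Follow these points to the left of $f$. They form a graph $y=\Lambda(x)$, on which $d\Delta/dx=1/\mathrm{Re}(1/\Delta')<0$, so that $\Delta>0$. The graph cannot meet the real side or the arc, where exactly one member of the pair is real. It therefore reaches $x=0$.

On $\mathcal G=\{0\le x\le x_f,\ 0\le y\le\Lambda(x)\}$ choose $\sqrt\Delta$ in the closed first quadrant. This extends the labelling, with $q_+-q_-=\sqrt\Delta$. Put

$$\chi(w)=\mathrm{Re}\int_f^w(q_+-q_-)\,dw .$$

Below the graph,

$$\partial_x\chi=\mathrm{Re}(q_+-q_-)>0,\qquad\partial_y\chi=-\mathrm{Im}(q_+-q_-)<0. \tag{14}$$

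Moreover, $\chi<0$ on the graph to the left of $f$, and $\chi>0$ vertically below $f$. The zero set of $\chi$ in $\mathcal G$ is therefore one increasing arc $\Gamma$, from a point $w_*$ on an axis to $f$. The point $w_*$ is positive, zero or positive imaginary according as $\chi(0)$ is negative, zero or positive.

Continue $q_0$ to the simply connected set $\mathcal Q\setminus\Gamma$. By the list above, $q_0=q_+$ on the right of $\Gamma$, where $\chi>0$, and $q_0=q_-$ on its left. The real parts of the two actions differ by $\chi$. So $v_0$ is continuous and equals $\max(h_+,h_-)$ near $\Gamma$.

The reflections are holomorphic across the axes, except along $[-w_*,w_*]$. There the normal derivative of $v_0$ into $\mathcal Q$ is positive. Hence $v_0$ is a maximum of branches along the trunk and at its ends as well.

It remains to check the convexity condition.

- *On $\Gamma\cap\mathcal Q$.* The segment $[q_-,q_+]$ lies in the convex set $\mathcal S$, which contains no other root. The end $f$ is simple.
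- *On a real trunk.* The two branches are $q_-$ and $\bar q_-$. The negative root lies to their left, and $q_+$ lies to their right by (14). At $w_*$ the roots $q_-,\bar q_-,q_+$ form a proper triangle that omits the negative root.
- *On an imaginary trunk.* The two branches are $q_+$ and $-\bar q_+$. The root $q_-$ lies below them by (14), and the fourth root lies above them. At $w_*$ we again have a proper triangle that omits the fourth root.
- *If $w_*=0$.* The four roots are the vertices of a rhombus.

Finally we evaluate $\chi(0)$. On $\mathcal S$ the polynomial $U$ omits $[0,\infty)$, so it has a square root with negative imaginary part. This square root equals $q_\pm-w$ at $q_\pm$. Therefore

$$\chi(w)=\mathrm{Re}\int_{q_-}^{q_+}\big(\sqrt{U(q)}-q+w\big)\,dq,$$

since both sides vanish at $f$ and have the same gradient. Integrating along the axes at $w=0$ gives $\chi(0)=\chi_0$. This proves Theorem 2. ∎

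## VI. Generic case

Call a skeleton *regular* if its ends are simple and $k\le3$ everywhere. The skeletons of Theorem 2 are regular, except when $g=g_c$ or when the trunk reduces to a point.

**Theorem 3.** *(i) Let $U$ have a regular skeleton. Let $\mathcal D$ be a closed disc whose interior contains all roots for all $w\in\overline\Omega$. Every single well, of any degree, that is close enough to $U$ on $\mathcal D$ has a regular skeleton of the same shape.*

*(ii) Fix $\beta$ and any real quartic potential with positive leading coefficient. For all sufficiently large $E$ there is a regular skeleton whose trunk crosses the position axis and bifurcates once in each half plane.*

*Proof of (i).* Cover $\overline\Omega$ by finitely many small discs, with no junction or end in their overlaps. In each disc $v_0$ is a single $h_j$, a maximum of two or three of them, or has the form (5). Each of these functions is obtained by continuing the root and its action from $\mathcal E$ along a path off $T$.

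Continue along the same paths for the perturbed well. The real parts do not depend on the path, because the period around the perturbed energy curve is again imaginary. The functions $h_j$, $N$ and $\zeta$ change little, and the same local formulae agree on the overlaps.

The gradients of the differences $h_i-h_j$ are nonzero, and at a junction two of them are independent. The implicit function theorem gives a tree of the same shape. The convexity condition is open, and by Rouché's theorem any additional roots lie outside the convex set $\mathcal D$. ∎

*Proof of (ii).* After translation and scaling, $U=q^4+\alpha q^2+\alpha_1q-g$, with $\alpha,\alpha_1$ fixed and $g\to\infty$. Put $\ell=(2\sqrt g)^{1/3}$. We construct the top of the tree and its trunk separately.

*The top.* Locally uniformly in $\zeta$ and $q$,

$$\ell^{-4}F(i\sqrt g+\ell\zeta,\ \ell q)\to q^4+i(q-\zeta). \tag{15}$$

Writing $\zeta=x+iy$ for the moment, the region $\Omega$ becomes $y<-x^4$. We repeat Section V C for this limit.

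On the axis $x=0$, $y\le0$, the equation $s^4+s=-y$ has two real solutions, both simple. They give a root $q_-=-is$ with $s\ge0$ and a root in the upper half plane. The other two are $q_+\in\mathcal S$ and $-\bar q_+$.

In the right half of the region no root is real or imaginary. Since $q_-\approx\zeta$ near the origin, exactly two roots lie in $\mathcal S$. On the boundary curve one of them becomes $q_0=x$ and the other is not real. The foci satisfy $4q^3=-i$ and $\zeta=3q/4$. Thus $\Delta$ vanishes only at the interior point

$$f=\tfrac34\,4^{-1/3}e^{-i\pi/6}.$$

Lemma 2 holds for this limit too (Appendix C). As $y\to-\infty$ with $x$ bounded, $q_+-q_-\sim(1+i)|y|^{1/4}$. So the graph $\Lambda$ cannot escape downwards, and $\chi\to+\infty$. The arc $\Gamma$ therefore meets the axis at a finite depth.

The checks made for an imaginary trunk apply unchanged. We obtain two arcs and a half-infinite trunk, meeting at a regular junction. Let $L$ be any fixed number larger than the depth of this junction. The argument of part (i) uses only that $F$ and the boundary curve change little. For large $g$ it transfers this configuration to the part $\mathrm{Im}\,w\ge\sqrt g-2L\ell$ of $\Omega$.

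*The trunk.* Return to $w=x+iy$. For $|y|\le\sqrt g-L\ell$ put $\rho=(g-y^2)^{1/4}$, so that $\rho\ge(L/2)^{1/4}\ell$. The section of $\Omega$ at height $y$ ends at $x=\pm\rho(1+o(1))$. On this section, for $|q|\le2$,

$$\rho^{-4}F(w,\rho q)=q^4-1+O(L^{-3/4})+o(1).$$

Fix $L$ large. The four roots are then simple and close, on the scale $\rho$, to $\pm\rho$ and $\pm i\rho$.

The roots near $\rho$ and $-\rho$ continue $q_0$ from the right and left parts of $\mathcal E$. Let $h_R$ and $h_L$ be the corresponding continuations of $v_0$. The difference $h_R-h_L$ has $x$-derivative close to $2\rho$. It is close to $-2\rho^2$ at the left end of the section and to $2\rho^2$ at the right end. So it vanishes on a single smooth arc.

Set $v_0=\max(h_R,h_L)$. The roots near $\pm i\rho$ are off the segment joining the other two, as required.

Where the two constructions overlap, they give the same maximum of the same continuations. Reflection supplies the bottom of the tree. ∎

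The proof also gives the size of the forks. The upper foci lie at $i\sqrt g+\ell f$ and $i\sqrt g-\ell\bar f$, up to $o(\ell)$. Each prong thus has length of order $E^{1/6}$, while the trunk has length of order $E^{1/2}$.

## VII. Conclusions

The valleys of the Husimi function can be found by continuing the classical action inwards from the energy curve until its branches meet. If no further root enters the convex hull of the meeting branches, the resulting tree carries all the interior zeroes in the limit, and formula (6) holds. No Stokes multipliers need to be computed.

For symmetric quartic wells this gives the limiting distribution of the interior zeroes for all parameters, with bifurcation exactly when $108g>(1-\alpha)^2(1+8\alpha)$. For arbitrary quartic wells it proves, at high energy, the double bifurcation observed in [4]. For any single well and sufficiently narrow coherent states, the valley is a segment.

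We have not proved that every single well has a skeleton. The energy threshold in Theorem 3 is not explicit, so the particular asymmetric parameters plotted in [4] are not certified here. We have also left aside the zeroes outside $\mathcal E$ and the uniform approximation at the foci.

## Appendix A: Proof of Lemma 1

A holomorphic change of basis near $w_0$ splits $\mathsf A$ into blocks $\mathsf A_+$ and $\mathsf A_-$, for the roots with $\mathrm{Re}(qu)>c$ and $\mathrm{Re}(qu)<c$. Along $w_\hbar+su$, the components $Z=(Z_+,Z_-)$ of $\mathbf G$ satisfy

$$\hbar\,dZ_\pm/ds=u\mathsf A_\pm Z_\pm+O(\hbar)|Z| .$$

Take bases in which the blocks at $w_0$ are triangular, with very small off-diagonal entries. For some $\gamma>0$ and all $w$ near $w_0$, the Hermitian part of $u\mathsf A_+$ is then at least $c+\gamma$, and that of $u\mathsf A_-$ is at most $c-\gamma$. The ratio $\rho=|Z_-|/|Z_+|$ obeys

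$$\hbar\,d\rho/ds\le-2\gamma\rho+C_1\hbar(1+\rho)^2 .$$

The right side is at most $-\gamma\rho$ when $1\le\rho\le\gamma/(2C_1\hbar)-1$. If $C$ is large, the hypothesis puts $\rho(0)$ below the upper end of this range. So $\rho\le1$ after a distance $O(\hbar|\log\hbar|)$, and it stays so up to $s=\delta$. The initial stretch does not affect the limit, because the $v_\hbar$ are uniformly Lipschitz.

After it, $|Z_+|$ is comparable to $|\mathbf G|$ and $\hbar\,dZ_+/ds=u\mathsf A_+Z_++O(\hbar)|Z_+|$. Given $\epsilon>0$, divide $[0,\delta]$ into finitely many intervals, independent of $\hbar$. Choose them so that on each one some fixed basis makes the Hermitian part of $u\mathsf A_+$ at least $\mu-\epsilon$. In that basis,

$$\hbar\,d\log|Z_+|/ds\ge\mu-\epsilon-O(\hbar).$$

Each change of basis alters $\hbar\log|Z_+|$ by $O(\hbar)$. Integrating, and letting $\hbar\to0$ and then $\epsilon\to0$, gives (9). ∎

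## Appendix B: Amplitudes and zeroes

*One wave.* Near a point of $\overline\Omega\setminus T$, the Corollary shows that $\mathbf G$ is a multiple of $(1,q_0,\dots,q_0^{d-1})$, with relative error $O(\hbar)$. Hence $G\ne0$ and $r=\hbar G'/G=q_0+O(\hbar)$. Cauchy estimates give the same bound for derivatives. Substitution in (2) yields

$$F(w,r)+\hbar\left(\tfrac12F_{qq}\,r'+1\right)=O(\hbar^2).$$

Along $q_0$ we have $J'=F_{qq}\,q_0'+2$. Therefore

$$r=q_0-\hbar J'/2J+O(\hbar^2),\qquad G=c_\hbar W\,(1+O(\hbar)), \tag{16}$$

with one constant $c_\hbar$ on the connected complement of $T$.

On $\mathcal E$ the function $x^2/2-v_0$ vanishes with its gradient and has Laplacian one. It is thus half the squared distance to $\mathcal E$, up to cubic terms. Over a two-sided collar, Laplace's method gives

$$\iint e^{-x^2/\hbar}|W|^2\,dx\,dy=\tau\sqrt{\pi\hbar}\,(1+O(\hbar)).$$

The mass of $H$ outside the collar is negligible, and this fixes the prefactor in (6).

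On $\mathcal E$ the vector $J$ is an outward normal, so it winds once. By (16) and the argument principle, the number of zeroes is $\mathrm{Area}(\Omega)/2\pi\hbar-\frac12+O(\hbar)$. This integer is $n$.

The subharmonic functions $\hbar\log|G|$ are locally bounded above and converge to $v_0$ off $T$. They therefore converge in $L^1_{\rm loc}(\Omega)$ [20]. Their Laplacians $2\pi\hbar\sum_l\delta_{w_l}$ converge to that of $v_0$, which is the jump $|q_1-q_2|\,|dw|$ of its normal derivative. This proves (i).

*Several waves.* Near a point of type (a), let $Z_j$ be the component of $\mathbf G$ along $(1,q_j,\dots,q_j^{d-1})$, for $j\le k$. The remaining components are $O(\hbar)|\mathbf G|$ by the Corollary. So, with holomorphic coefficients $B_{jl}$,

$$\hbar Z_j'=q_jZ_j+\hbar\sum_{l\le k}B_{jl}Z_l+O(\hbar^2)|\mathbf G| .$$

The substitution $\tilde Z_j=Z_j+\hbar\sum_{l\ne j}B_{jl}Z_l/(q_j-q_l)$ gives

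$$\hbar\tilde Z_j'=(q_j+\hbar B_{jj})\tilde Z_j+O(\hbar^2)|\mathbf G| .$$

In the region where $q_0=q_j$ we have $\tilde Z_j=G(1+O(\hbar))$. Comparison with (16) shows that $B_{jj}=-J'/2J$ on the branch $q_j$, first in this region and then by continuation. Thus

$$(\tilde Z_j/W_j)'=O(\hbar)\,|\mathbf G|/|W_j| .$$

Choose $u_j$ so that $q_j(w_0)$ strictly maximizes $\mathrm{Re}(qu_j)$ on the polygon. Integrate to $w$ in the direction $-u_j$, starting inside the region $q_0=q_j$ at a fixed distance from $T$. The difference $v_0-h_j$ is nondecreasing along this path. Consequently

$$|\tilde Z_j-c_\hbar W_j|\le C\hbar\,(1+\mathcal M)\,|c_\hbar|\,e^{v_0/\hbar}, \tag{17}$$

where $\mathcal M$ is the supremum of $|\mathbf G|e^{-v_0/\hbar}/|c_\hbar|$ over the paths.

For $k=2$ take $u_2=-u_1$, and let the paths fill a small rectangle across the arc. Then (17) gives $\mathcal M\le C+C\hbar\mathcal M$, so $\mathcal M$ is bounded. For $k\ge3$ let $w$ range over a small disc around the junction. On the parts of the paths outside this disc the ratio is bounded by the previous cases, and the same inequality follows.

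Since $G=\sum_j\tilde Z_j+O(\hbar)|\mathbf G|$, we obtain (ii).

For $k=2$ the function $\hbar\log(W_1/W_2)$ is a conformal coordinate, with derivative $q_1-q_2+O(\hbar)$. By (ii), a zero requires $W_1/W_2=-1+O(\hbar)$. Rouché's theorem, on circles of radius $C\hbar^2$ around the solutions of $W_1/W_2=-1$, gives (iii). ∎

## Appendix C: Proof of Lemma 2

Let $\sigma$ be the sum of the pair $q_1,q_2$, and factor

$$F=(q^2-\sigma q+\pi_1)(q^2+\sigma q+\pi_2).$$

Put $z=\sigma^2$ and $k=2w/\sigma$. Comparing coefficients gives

$$\pi_{1,2}=\tfrac12(z-a\pm k),\qquad\Delta=2a-z-2k,\qquad4g=k^2(1-z)-(z-a)^2 .$$

At $q_j$ the second factor equals $m_j=2\sigma q_j-k\ne0$. Differentiating $F(w,q_j)=0$ yields

$$\Delta'=-4\sum_{j=1}^2\frac{q_j-w}{m_j}=-\frac{4\sigma N}{M},$$

where

$$N=(z-k)(1-k)-\Delta,\qquad M=m_1m_2=(z-k)^2-\Delta z .$$

Write $\sigma=\xi-i\eta$ with $\xi,\eta>0$, and put $A=\xi^2$, $B=\eta^2$. If $\Delta$ is real, then $\mathrm{Im}\,k=\xi\eta$, so $z-k=\nu-3i\xi\eta$ with $\nu$ real. From $2w=k\sigma$,

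$$X:=A-\nu=2x/\xi\ge0,\qquad Y:=B+\nu=2y/\eta\ge0 .$$

The reality of $g$ becomes $\Delta=\nu-XY$. With $c=3-3X+Y$ and $c'=3-X+3Y$, substitution gives

$$-\sigma N=\xi\eta\,(c'\eta+ic\,\xi),$$

$$M=-8AB-XY(1-A+B)-i\xi\eta\,(4\nu+2XY).$$

Hence $\mathrm{Re}\,\Delta'=-4\xi\eta^2R/|M|^2$, where

$$R=c'\,[8AB+XY(1-A+B)]+cA\,(4\nu+2XY).$$

If $Y=0$, then $\nu=-B$ and $R=4AB(3+X)>0$.

If $Y>0$, both roots $(\sigma\pm\sqrt\Delta)/2$ lie in the open lower half plane. So $0<\Delta+B=Y(1-X)$, which gives $X<1$ and $c'>c>Y$. Fix $X$ and $Y$, and regard $R$ as a quadratic in $A$, using $\nu=A-X$ and $B=X+Y-A$. Its leading coefficient $4c-8c'$ is negative.

At $A=0$ we have $R=c'XY(1+X+Y)\ge0$. At $A=X+Y$,

$$R=Y\big[c'X(1-X-Y)+c(X+Y)(4+2X)\big]\ge Y^2\big[4(X+Y)-3X(1+Y)\big]>0 .$$

By concavity, $R>0$ for $0<A<X+Y$, as required.

For the limit (15), the same factorization has $a=0$ and $k=i/\sigma$. It gives

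$$\zeta=\tfrac i4(z^2-k^2),\qquad\Delta'=4i(z-k)/M .$$

If $\Delta=-z-2k$ is real, then $\eta|\sigma|^2=1$ and $k=-B+i\xi\eta$. It follows that $\Delta=3B-A$, $2x=\xi\eta\,(2A-3B)$ and

$$\mathrm{Re}\,\Delta'=-4\xi\eta\,(2A^2+33AB-9B^2)/|M|^2 .$$

Since $x\ge0$ implies $9B^2\le6AB$, this is negative. ∎

## References

[1] P. Leboeuf and A. Voros, J. Phys. A **23**, 1765 (1990).

[2] A. Voros, Phys. Rev. A **40**, 6814 (1989).

[3] S. Nonnenmacher and A. Voros, J. Phys. A **30**, 295 (1997).

[4] F. Toscano and A. M. Ozorio de Almeida, *Geometrical approach to the distribution of the zeroes for the Husimi function*, arXiv:chao-dyn/9903028.

[5] M. V. Berry, Phil. Trans. R. Soc. A **287**, 237 (1977).

[6] H. J. Korsch, C. Müller and H. Wiescher, J. Phys. A **30**, L677 (1997).

[7] T. Kurtulush and M. Janowicz, *Bargmann zeros as a diagnostic of the tunneling transition in double-well quantum systems*, arXiv:2605.25862.

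[8] A. Deleporte and Y. Le Floch, *Regular Bohr–Sommerfeld rules for non-self-adjoint Berezin–Toeplitz operators and complex Lagrangian states*, arXiv:2504.00965.

[9] H. Hezari, *Complex zeros of eigenfunctions of 1D Schrödinger operators*, arXiv:math-ph/0703028.

[10] A. Eremenko, A. Gabrielov and B. Shapiro, *Zeros of eigenfunctions of some anharmonic oscillators*, arXiv:math-ph/0612039.

[11] J.-E. Björk, J. Borcea and R. Bøgvad, *Subharmonic configurations and algebraic Cauchy transforms of probability measures*, arXiv:0912.4650.

[12] A. Höfert, J. Jalowy and Z. Kabluchko, *Zeros of polynomial powers under the heat flow*, arXiv:2512.17808.

[13] P. Bleher and G. Silva, *The mother body phase transition in the normal matrix model*, arXiv:1601.05124.

[14] B. Gustafsson, SIAM J. Math. Anal. **29**, 1106 (1998).

[15] T. Bergkvist and H. Rullgård, Math. Res. Lett. **9**, 153 (2002).

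[16] M. G. Crandall and P.-L. Lions, Trans. Amer. Math. Soc. **277**, 1 (1983).

[17] W. A. Coppel, *Dichotomies in Stability Theory* (Springer, 1978).

[18] M. V. Fedoryuk, *Asymptotic Analysis: Linear Ordinary Differential Equations* (Springer, 1993).

[19] M. Zworski, *Semiclassical Analysis* (AMS, 2012), Chapters 6 and 13.

[20] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 4.1.9.
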